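\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sg}{\mathfrak S_g}
\newcommand{\cO}{\mathcal O}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Img}{\operatorname{Im}}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title{Analytic torsion of theta divisors and an energy integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yoshikawa's formula for the analytic torsion of a smooth theta divisor, in which the Siegel modular form, its weight, its divisor and its order at the cusp all come from one explicit integral.
\end{abstract}

\maketitle

\section*{1. Introduction}

Jacobi's $\Delta$-function has two classical interpretations. Algebraically, it is the discriminant of the elliptic curve $\C/(\Z+\tau\Z)$. Analytically, by Kronecker's limit formula, $\|\Delta(\tau)\|^{-1/6}$ is a constant multiple of the analytic torsion of this curve with its flat metric of area one. In dimension $g>1$ the torsion of a flat torus is trivial ([R-S]). Yoshikawa ([Y1]) discovered that both interpretations survive if the Abelian variety is replaced by its theta divisor. In this article we give a simpler proof of his theorem.

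For $\tau$ in the Siegel upper half space $\Sg$, put $Y=\Img\tau$ and $A_\tau=\C^g/(\Z^g+\tau\Z^g)$. Let $\Theta_\tau\subset A_\tau$ be the zero divisor of
\[
\theta(z,\tau)=\sum_{n\in\Z^g}\exp(\pi i\,{}^tn\tau n+2\pi i\,{}^tnz).
\]
The points $\tau$ for which $\Theta_\tau$ is singular form the Andreotti--Mayer divisor $N_g$, whose multiplicities are recalled in Section 3. For $\tau\notin N_g$, let $T(\Theta_\tau)$ be the analytic torsion of $\Theta_\tau$ for the metric induced by $g_\tau={}^tdz\,Y^{-1}d\bar z$.

\begin{stmt}{Main Theorem (Theorem 5.1)}
Let $g>1$ and $k=(g+3)\,g!/2$. There is a Siegel cusp form $\Delta_g$ of weight $k$ for $Sp(2g,\Z)$, with a character when $g=2$, which has zero divisor $N_g$, vanishes to order $(g+1)!/12$ at the highest dimensional cusp, and satisfies
\[
T(\Theta_\tau)=\|\Delta_g(\tau)\|^{\frac{2(-1)^{g+1}}{(g+1)!}}\qquad(\tau\notin N_g).
\tag{1.1}
\]
Here $\|\Delta_g\|^2=(\det Y)^k|\Delta_g|^2$.
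\end{stmt}

Let $\omega$ be the K\"ahler form of $g_\tau$, and let $\|\cdot\|$ also denote the usual metric of the theta line bundle. Our proof is a study of the integral
\[
J(\tau)=\int_{A_\tau}\log\|\theta\|^2\,\omega^g
+\sum_{j=0}^{g-1}\int_{\Theta_\tau}u\,\omega^{g-1-j}(\omega+dd^cu)^j,
\qquad
u=\log\sum_{l=1}^g\Big\|\frac{\partial\theta}{\partial z_l}\Big\|^2.
\tag{1.2}
\]
First, a computation on a single Abelian variety expresses $\log T(\Theta_\tau)$ in terms of $J$ and $\log\det Y$. Second, a telescoping sum gives $dd^cJ=\delta_{N_g}$, which produces $\Delta_g$. Third, the growth of $J$ at the cusp is given by the integral of a quadratic polynomial over an interval. Modularity is then immediate, because the torsion is an isometry invariant.

The proof in [Y1] follows the Quillen metric through degenerating families. It uses the curvature theorem of [B-G-S1], a theorem on the singularity of Quillen metrics ([Y2]), a long computation of a Bott--Chern class ([Y1, Proposition 5.1]), an extension argument on the Satake compactification, and Mumford's formula for the class of $N_g$ ([Mu]). None of these is needed here. We quote two general formulas on Quillen metrics, both concerning a fixed smooth manifold: the anomaly formula for a line bundle and the Bismut--Lebeau immersion formula. The latter is deep. However, it is also the tool from which the singularity theorems of [Bi] and [Y3] are derived (the second of these generalizes [Y2]), and we apply it directly. As in [Y1], we quote the description of the generic singular theta divisor, which fixes the multiplicities of $N_g$.

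An integral equivalent to (1.2) appears in [Y1, Remark 5.1], where it is noted, after the main theorem has been proved, that the immersion formula represents $\log|\Delta_g|^2$ in this way. That remark is our starting point. We reverse its logic and derive every assertion of the theorem from the integral. The construction of automorphic forms by integrating Green currents is due to Jorgenson--Kramer ([J-K]), and Kramer--Salvati Manni ([K-S]) gave an integral characterizing $N_g$. Maillot--R\"ossler ([M-R]) deduced a weak form of (1.1) from the arithmetic Riemann--Roch theorem. They obtain rationality, but only for an undetermined power and for the subgroup $\Gamma_g(1,2)$, and they do not determine the divisor or the order at the cusp. Our use of the Gauss map and our comparison of $L^2$-metrics follow [Y1] and [M-R]. At the cusp we use the limit theta function of [Mu]. For the tropical asymptotics of $\|\theta\|$ in general degenerations, see [W].

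\section*{2. Quillen Metrics and Hypersurfaces}

This section states the two formulas that we quote. Throughout, $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

Let $F$ be a holomorphic Hermitian line bundle on a compact K\"ahler manifold $X$. Let $\det\square^{0,q}$ be the zeta-regularized product of the nonzero eigenvalues of the $\bar\partial$-Laplacian on $F$-valued $(0,q)$-forms. The analytic torsion and the determinant of cohomology are
\[
T(X,F)=\prod_q(\det\square^{0,q})^{(-1)^qq},\qquad
\lambda(X,F)=\bigotimes_q\big(\det H^q(X,F)\big)^{(-1)^q},
\]
and $T(X)=T(X,\cO_X)$. Harmonic forms give $\lambda(X,F)$ an $L^2$-metric. The Quillen metric is $\|\cdot\|_Q^2=T(X,F)\,\|\cdot\|_{L^2}^2$. Characteristic classes of Hermitian bundles are represented by their Chern--Weil forms.

\begin{stmt}{Theorem 2.1 ([B-G-S1])}
Let $\phi$ be a smooth real function on $X$, and let $\|\cdot\|_{Q,r}$ be the Quillen metric for the metric $e^{r\phi}h_F$ of $F$. Then
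\[
\frac{d}{dr}\log\|\cdot\|_{Q,r}^2=\int_X\phi\,\Td(TX)\operatorname{ch}(F,e^{r\phi}h_F).
\]
\end{stmt}

Let $s$ be a holomorphic section of a Hermitian line bundle $M$ on $X$ with smooth zero divisor $V$. The sequence $0\to M^{-1}\xrightarrow{s}\cO_X\to\cO_V\to0$ determines a canonical nonzero element
\[
\sigma\in\lambda(V,\cO_V)\otimes\lambda(X,\cO_X)^{-1}\otimes\lambda(X,M^{-1}).
\tag{2.1}
\]
Give the sequence $\mathcal E:0\to TV\to TX|_V\to N\to0$ the metrics induced from $TX$.

\begin{stmt}{Theorem 2.2 ([B-L, Theorem 0.1], [B-G-S2, Theorem 3.17])}
If $ds:N\to M|_V$ is an isometry, then
\begin{align*}
\log\|\sigma\|_Q^2={}&-\int_X\Td(TX)\Td^{-1}(M)\log\|s\|^2
+\int_V\Td^{-1}(N)\,\widetilde{\Td}(\mathcal E)\\
&-\int_X\Td(TX)R(TX)+\int_V\Td(TV)R(TV).
\end{align*}
\end{stmt}

Here $\Td^{-1}(x)=\sum_{j\ge0}(-x)^j/(j+1)!$, $\widetilde{\Td}$ is the Bott--Chern class of the Todd genus, and $R$ is the additive characteristic class of Gillet--Soul\'e. All we need to know about $\widetilde{\Td}$ and $R$ is that they commute with pull-back.

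\section*{3. Theta Functions and the Andreotti--Mayer Locus}

For the standard facts in this section, see [I] and [Fr]. Let $p:\mathbb A\to\Sg$ be the family with fibers $A_\tau$, let $\Theta\subset\mathbb A$ be the divisor of $\theta$, and put $L=\cO(\Theta)$. The metric of $L$ is
\[
\|\theta\|^2=h\,|\theta|^2,\qquad h=\exp(-2\pi\,{}^tyY^{-1}y),\qquad y=\Img z.
\]
Its Chern form on the total space $\mathbb A$ is
\[
\Omega=-dd^c\log h=\tfrac i2\,{}^t\alpha\wedge Y^{-1}\bar\alpha,\qquad \alpha=dz-d\tau\,Y^{-1}y.
\]
Since the vector $\alpha$ has only $g$ components,
\[
\Omega^{g+1}=0.\tag{3.1}
\]
The restriction of $\Omega$ to $A_\tau$ is $\omega$, and $\int_{A_\tau}\omega^g=\int_{\Theta_\tau}\omega^{g-1}=g!$. We have $H^0(A_\tau,L)=\C\theta$, and $H^q(A_\tau,L)=0$ for $q>0$. Parseval's identity gives
\[
\int_{A_\tau}\|\theta\|^2\,\frac{\omega^g}{g!}=\int_{\R^g}e^{-2\pi\,{}^taYa}\,da=(\det2Y)^{-1/2}.
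\tag{3.2}
\]

The derivatives $\xi_j=\partial\theta/\partial z_j$ restrict to sections of $L|_\Theta$. If $\Theta_\tau$ is smooth, the vector $\xi=(\xi_j)$ has no zero on it and defines the Gauss map $[\xi]:\Theta_\tau\to\mathbb P^{g-1}$. This map pulls $\cO(1)$ back to $L$, so its degree is $g!$.

\begin{stmt}{Proposition 3.1 ([D], [G-S]; see also [F-G-S-V, Introduction])}
For $g>1$, the set $N_g$ is a hypersurface in $\Sg$. Outside an analytic subset $Z\subset\Sg$ of codimension at least two, every singular point of $\Theta_\tau$ is an ordinary double point.
\end{stmt}

Each component of $N_g$ is counted with multiplicity equal to the number of singular points of $\Theta_\tau$ at its general point. This is the divisor $N_g=\theta_{null,g}+2N_g'$ of [D] and [Y1]. Note that $N_1$ is empty.

\begin{stmt}{Proposition 3.2 ([R-S], [Bo])}
For $g>1$, the numbers $T(A_\tau)$ and $T(A_\tau,L^{-1})$ do not depend on $\tau$.
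\end{stmt}

\begin{proof}
For the trivial bundle, $\square^{0,q}$ is the sum of $\binom gq$ copies of $\square^{0,0}$. As $\sum_q(-1)^qq\binom gq=0$, we get $T(A_\tau)=1$.

For $L^{-1}$ it suffices, by Serre duality, to see that the spectra for $L$ do not depend on $\tau$. Take linear coordinates with $\omega=\frac i2\sum dv_j\wedge d\bar v_j$, and let $a_j=\nabla_{\partial/\partial\bar v_j}$ act on sections of $L$. Then $[a_j,a_l]=0$ and $[a_j,a_l^*]=\pi\delta_{jl}$. Up to a fixed factor, $\square^{0,q}$ acts on each coefficient of a form as the harmonic oscillator $\sum a_j^*a_j+\pi q$. Since $\bigcap\ker a_j=\C\theta$, this operator has the eigenbasis $(a_1^*)^{n_1}\cdots(a_g^*)^{n_g}\theta$, $n_j\ge0$, with eigenvalues $\pi(q+\sum n_j)$.
\end{proof}

Finally, the abelianization of $Sp(2g,\Z)$ is trivial for $g>2$ and has order two for $g=2$ ([Ma]). By Koecher's principle, a modular form of genus $g>1$, possibly with character, has an expansion
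\[
\sum_{m\in\frac12\Z,\ m\ge0}c_m(b,\tau')\,e^{2\pi im\tau_{11}},\qquad
\tau=\begin{pmatrix}\tau_{11}&{}^tb\\ b&\tau'\end{pmatrix},
\tag{3.3}
\]
with $c_m$ holomorphic on $\C^{g-1}\times\mathfrak S_{g-1}$. Its order at the highest dimensional cusp is the least $m$ with $c_m\not\equiv0$. It is a cusp form if this order is positive.

\section*{4. Theta Divisors and the Energy Functional}

Fix $\tau\notin N_g$. Let $X$ be $A_\tau$ or $\Theta_\tau$, and let $n=\dim X$. For a smooth real function $\phi$ on $X$, put
\[
\omega_\phi=\omega+dd^c\phi,\qquad E_X(\phi)=\sum_{j=0}^n\int_X\phi\,\omega^{n-j}\omega_\phi^j.
\]
This is the Aubin--Yau energy. For $\phi$ on $\Theta_\tau$, put
\[
I(\phi)=\int_{A_\tau}\log\|\theta\|^2\,\omega^g+E_{\Theta_\tau}(\phi).
\]
Thus $J(\tau)=I(u)$, where $u=\log(h|\xi|^2)$. The next two lemmas are familiar from the theory of Deligne pairings (cf.\ [Ka, Section 3]), and we prove them directly.

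\begin{stmt}{Lemma 4.1}
For a smooth path of functions $\phi_r$ on $X$,
\[
\frac d{dr}E_X(\phi_r)=(n+1)\int_X\dot\phi_r\,\omega_{\phi_r}^n.\tag{4.1}
\]
If $\omega_\phi\ge0$ and $\omega_\psi\ge0$ on $\Theta_\tau$, then
\[
|I(\phi)-I(\psi)|\le g\cdot g!\,\sup|\phi-\psi|.\tag{4.2}
\]
For every smooth real function $\phi$ on $A_\tau$,
\[
I(\phi|_{\Theta_\tau})=E_{A_\tau}(\phi)+\int_{A_\tau}(\log\|\theta\|^2-\phi)\,\omega_\phi^g.\tag{4.3}
\]
\end{stmt}

\begin{proof}
After an integration by parts, the derivative of the $j$-th term of $E_X(\phi_r)$ is
\[
\int_X\dot\phi_r\big((j+1)\,\omega^{n-j}\omega_{\phi_r}^j-j\,\omega^{n-j+1}\omega_{\phi_r}^{j-1}\big).
\]
These terms telescope to (4.1). Integrating (4.1) along the segment from $\psi$ to $\phi$ gives (4.2).

For (4.3), put $S=\sum_{j=0}^{g-1}\omega^{g-1-j}\omega_\phi^j$, so that $\omega_\phi^g-\omega^g=dd^c\phi\wedge S$. The Poincar\'e--Lelong formula $dd^c\log\|\theta\|^2=\delta_{\Theta_\tau}-\omega$ gives
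\[
\int_{A_\tau}\log\|\theta\|^2\,(\omega_\phi^g-\omega^g)
=\int_{\Theta_\tau}\phi\,S-\int_{A_\tau}\phi\,\omega S
=E_{\Theta_\tau}(\phi)-E_{A_\tau}(\phi)+\int_{A_\tau}\phi\,\omega_\phi^g.\qedhere
\]
\end{proof}

The function $u$ measures $d\theta$ with the Euclidean metric. To pass to $g_\tau$, put $u_r=\log(h\,{}^t\xi Y^r\bar\xi)$ on $\Theta_\tau$. Then $u_0=u$, and $e^{u_1}$ is the squared norm of $d\theta$ for $g_\tau$ and $h$.

\begin{stmt}{Lemma 4.2}
$I(u_1)=J(\tau)+g!\,\log\det Y$.
\end{stmt}

\begin{proof}
Let $v_1,\dots,v_g$ be the coordinates in an orthonormal eigenbasis of $Y$, with eigenvalues $\mu_1,\dots,\mu_g$. The map $\nu_r=[Y^{r/2}\xi]:\Theta_\tau\to\mathbb P^{g-1}$ has degree $g!$, and
\[
\omega_{u_r}=\nu_r^*\omega_{FS},\qquad
\dot u_r=\nu_r^*\sum_j\frac{|v_j|^2}{|v|^2}\log\mu_j,
\]
where $\omega_{FS}=dd^c\log|v|^2$. By symmetry, each $|v_j|^2/|v|^2$ has integral $1/g$ against $\omega_{FS}^{g-1}$. Hence (4.1) gives $\frac d{dr}I(u_r)=g!\sum\log\mu_j$.
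\end{proof}

\section*{5. Theta Divisors and Analytic Torsion}

From now on, $g>1$ and $k=(g+3)\,g!/2$.

\begin{stmt}{Theorem 5.1}
There is a holomorphic function $\Delta_g$ on $\Sg$ which has all the properties stated in the Main Theorem, and for which $\log|\Delta_g|^2-J$ is constant.
\end{stmt}

The theorem will follow from three propositions on $J$. We write $\equiv$ for equality up to an additive constant depending only on $g$. Factors of $2$ or $2\pi$ in the conventions for metrics and Laplacians affect only such constants.

\begin{stmt}{Proposition 5.1}
For $\tau\notin N_g$,
\[
(-1)^{g+1}(g+1)!\,\log T(\Theta_\tau)\equiv J(\tau)+k\log\det Y.
\]
\end{stmt}

\begin{proof}
Let $\sigma$ be the element (2.1) for $(X,M,s)=(A_\tau,L,\theta)$. We compute its Quillen norm in two ways.

Extend $u_1$ to a smooth real function $\phi$ on $A_\tau$. The metric $he^{-\phi}$ of $L$ has Chern form $\omega_\phi$ and makes $d\theta$ an isometry, so Theorem 2.2 applies to it. In unitary coordinates, $TA_\tau$ is the trivial Hermitian bundle $\C^g$. The sequence $\mathcal E$, with its metrics, is then the pull-back of the tautological sequence on $\mathbb P^{g-1}$ by the Gauss map, which has degree $g!$. So the last three terms in Theorem 2.2 depend only on $g$. Writing $\|\cdot\|_{Q,\phi}$ for the Quillen metric defined by $he^{-\phi}$, we get
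\[
\log\|\sigma\|_{Q,\phi}^2\equiv\frac{(-1)^{g+1}}{(g+1)!}\int_{A_\tau}(\log\|\theta\|^2-\phi)\,\omega_\phi^g.
\]
Let $\|\cdot\|_Q$ be the Quillen metric defined by $h$. Theorem 2.1 for $L^{-1}$, together with (4.1), gives
\[
\log\|\sigma\|_{Q,\phi}^2-\log\|\sigma\|_Q^2
=\int_0^1dr\int_{A_\tau}\phi\,\frac{(-\omega_{r\phi})^g}{g!}
=\frac{(-1)^g}{(g+1)!}\,E_{A_\tau}(\phi).
\]
Subtracting, and using (4.3) and Lemma 4.2, we obtain
\[
(-1)^{g+1}(g+1)!\,\log\|\sigma\|_Q^2\equiv I(u_1)=J(\tau)+g!\,\log\det Y.
\tag{5.1}
\]

On the other hand, the only nonzero cohomology of $L^{-1}$ is the line $H^g(A_\tau,L^{-1})$. Since $H^g(\Theta_\tau,\cO)=0$, the long exact sequence which defines $\sigma$ consists of the isomorphisms
\[
H^q(A_\tau,\cO)\to H^q(\Theta_\tau,\cO)\quad(q<g),\qquad
H^g(A_\tau,L^{-1})\xrightarrow{\ \theta\ }H^g(A_\tau,\cO).
\]
A harmonic $(0,q)$-form $\beta$ on $A_\tau$ has constant coefficients. Its restriction to $\Theta_\tau$ is antiholomorphic, hence harmonic, and
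\[
\int_{\Theta_\tau}\beta\wedge\bar\beta\wedge\omega^{g-1-q}=\int_{A_\tau}\beta\wedge\bar\beta\wedge\omega^{g-q}.
\]
Thus the maps with $q<g$ multiply $L^2$-norms by constants depending only on $g$ and $q$. The last map is Serre dual to $\theta:H^0(A_\tau,K_{A_\tau})\to H^0(A_\tau,K_{A_\tau}\otimes L)$. By (3.2), it multiplies squared norms by $(\det2Y)^{-1/2}$. Its contribution to $\sigma$ is $((\theta e)^{-1}\otimes e)^{(-1)^g}$, where $e$ spans $H^g(A_\tau,L^{-1})$. With Proposition 3.2, this gives
\[
\log\|\sigma\|_Q^2\equiv\log T(\Theta_\tau)+\frac{(-1)^g}2\log\det Y.
\tag{5.2}
\]
Now compare (5.1) with (5.2), and note that $g!+(g+1)!/2=k$.
\end{proof}

\begin{stmt}{Proposition 5.2}
There is a holomorphic function $\Phi$ on $\Sg$ with divisor $N_g$ such that $J=\log|\Phi|^2$ outside $N_g$.
\end{stmt}

\begin{proof}
We work over $U=\Sg\setminus Z$, with $Z$ as in Proposition 3.1. Let $\Sigma=\{\xi=0\}\subset\Theta$. At a point of $\Sigma$ the Hessian of $\theta$ in $z$ is invertible, so the $dz$-parts of $d\xi_1,\dots,d\xi_g$ are independent. The $dz$-part of $d\theta$ vanishes there. Its $d\tau$-part does not, by the heat equation
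\[
\frac{\partial^2\theta}{\partial z_j\partial z_l}=2\pi i(1+\delta_{jl})\frac{\partial\theta}{\partial\tau_{jl}}.
\]
Hence $\Theta$ is smooth over $U$, the $\xi_j$ are part of a local coordinate system on $\Theta$ along $\Sigma$, and $p|_\Sigma$ is a proper immersion. By the definition of the multiplicities, $p_*\delta_\Sigma=\delta_{N_g}$.

Put $\eta=dd^c\log|\xi|^2$ on $\Theta\setminus\Sigma$. We use the classical Bochner--Martinelli formulas in the coordinates $\xi$ ([De, Chapter III]). For $j\le g-1$, the forms $\eta^j$ and $\log|\xi|^2\,\eta^j$ are locally integrable, the current $\eta^j$ is closed, and
\[
dd^c(\log|\xi|^2\,\eta^j)=
\begin{cases}\eta^{j+1}&(j<g-1),\\ \delta_\Sigma&(j=g-1).\end{cases}
\]
Since $u=\log|\xi|^2+\log h$ and $dd^c\log h=-\Omega$, the following sum telescopes:
\[
dd^c\Big(u\sum_{j=0}^{g-1}\Omega^{g-1-j}\eta^j\Big)=\delta_\Sigma-\Omega^g\qquad\text{on }\Theta.
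\tag{5.3}
\]
By the Poincar\'e--Lelong formula and (3.1),
\[
dd^c\big(\log\|\theta\|^2\,\Omega^g\big)=\delta_\Theta\wedge\Omega^g\qquad\text{on }\mathbb A.
\tag{5.4}
\]
The two forms in parentheses are locally integrable, and $p^{-1}(N_g)$ has measure zero in both $\Theta$ and $\mathbb A$. By Fubini's theorem, the sum of their direct images under $p$ is the function $J$, which is therefore locally integrable on $U$. It is continuous outside $N_g$. Adding the direct images of (5.3) and (5.4), we get
\[
dd^cJ=p_*\delta_\Sigma=\delta_{N_g}\qquad\text{on }U.
\]

As $\Sg$ is a convex domain, $N_g$ is the divisor of a holomorphic function $\Phi_0$. The function $J-\log|\Phi_0|^2$ is pluriharmonic on $U$, and it extends across $Z$ because $Z$ has codimension at least two. It thus equals $2\operatorname{Re}G$ for a holomorphic function $G$ on $\Sg$. Take $\Phi=e^G\Phi_0$.
\end{proof}

\begin{stmt}{Proposition 5.3}
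Let $\tau'\in\mathfrak S_{g-1}\setminus N_{g-1}$ and $b\in\R^{g-1}$. Assume that $\Theta_{\tau'}$ and $\Theta_{\tau'}-b$ meet transversally (for $g=2$, that they are disjoint). Put
$\tau(t)=\left(\begin{smallmatrix}it&{}^tb\\ b&\tau'\end{smallmatrix}\right)$.
Then $\tau(t)\notin N_g$ for large $t$, and
\[
\lim_{t\to\infty}\frac{J(\tau(t))}t=-4\pi\,\frac{(g+1)!}{12}.
\]
\end{stmt}

\begin{proof}
Write $z=(z_1,z')$. Since $b$ is real, $x=\Img z_1/t$ defines a map $A_{\tau(t)}\to\R/\Z$. Put
\[
f(x)=-\operatorname{dist}(x,\Z)^2,\qquad\psi=2\pi t\,f(x).
\]
We first compare $u$ and $\log\|\theta\|^2$ with $\psi$. All three are even in $z$. So we may assume that $-\frac12\le x\le0$ and that $z'$ lies in a fixed closed period parallelotope $B$ of $A_{\tau'}$. In this region $\log h=\psi+O(1)$. With $\vartheta=\theta(\cdot,\tau')$, we have
\[
\theta(z,\tau(t))=\sum_{n\in\Z}e^{-\pi tn^2+2\pi inz_1}\,\vartheta(z'+nb).
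\]
For $n\ne0,1$, the exponential has modulus at most $e^{-\pi t|n|}$. Hence, up to an error which is $O(e^{-\pi t})$ together with its first derivatives, locally uniformly in $z'$, the function $\theta$ equals
\[
P(w,z')=\vartheta(z')+w\,\vartheta(z'+b),\qquad w=e^{-\pi t+2\pi iz_1},\quad|w|\le1.
\]
The functions $P$, $w\,\partial_wP$ and $\partial_{z'}P$ have no common zero. For $w=0$ this is the smoothness of $\Theta_{\tau'}$, and for $w\ne0$ it is the transversality assumption. Since $\{|w|\le1\}\times B$ is compact, $|\theta|^2+|\xi|^2$ lies between two positive constants for large $t$. Thus $\Theta_{\tau(t)}$ is smooth, and
\[
u=\psi+O(1)\quad\text{on }\Theta_{\tau(t)}.\tag{5.5}
\]
Moreover, every sequence of the functions $\theta(z_1,\cdot)$ with $t\to\infty$ has a subsequence converging locally uniformly to some $P(w,\cdot)\not\equiv0$. Along it, $\log|\theta(z_1,\cdot)|$ converges in $L^1(B)$. Therefore, uniformly in $x$,
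\[
\text{the mean of }\big|\log\|\theta\|^2-\psi\big|\text{ over each level set of }x\text{ is }O(1).
\tag{5.6}
\]

Next we smooth $\psi$. Since $f''=-2+2\delta_{1/2}$, convolution gives smooth functions $f_\epsilon$ on $\R/\Z$ with $|f_\epsilon-f|\le\epsilon$, $f_\epsilon''\ge-2$, and $f_\epsilon'\to f'$ in $L^2$. Put $\psi_\epsilon=2\pi tf_\epsilon(x)$ and $\kappa=\frac i{2t}dz_1\wedge d\bar z_1$. As $\Img\tau(t)$ is block diagonal, $\omega-\kappa\ge0$ and $g\,\kappa\,\omega^{g-1}=\omega^g$. Hence
\[
\omega_{\psi_\epsilon}=\omega+\tfrac12f_\epsilon''\,\kappa\ge0,\qquad
\omega^{g-j}\omega_{\psi_\epsilon}^j=\Big(1+\frac j{2g}f_\epsilon''\Big)\omega^g.
\tag{5.7}
\]
Also $\omega_u=[\xi]^*\omega_{FS}\ge0$, so (4.2) and (5.5) give $J=I(\psi_\epsilon)+O(1+\epsilon t)$. By (5.7), the measure $\omega_{\psi_\epsilon}^g$ is nonnegative, has mass $g!$, and has a density depending only on $x$. So (4.3) and (5.6) give $I(\psi_\epsilon)=E_{A_{\tau(t)}}(\psi_\epsilon)+O(1+\epsilon t)$. The implied constants are independent of $t$ and $\epsilon$. Summing (5.7) over $j$, we find
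\[
E_{A_{\tau(t)}}(\psi_\epsilon)=2\pi t\,(g+1)!\int_0^1f_\epsilon\big(1+\tfrac14f_\epsilon''\big)dx
=2\pi t\,(g+1)!\int_0^1\big(f_\epsilon-\tfrac14(f_\epsilon')^2\big)dx.
\]
Divide by $t$, let $t\to\infty$, and then let $\epsilon\to0$. The last integral tends to $\int_{-1/2}^{1/2}(-2x^2)\,dx=-\frac16$, which proves the proposition.
\end{proof}

\subsection*{Proof of Theorem 5.1}
By Propositions 5.1 and 5.2, a suitable positive multiple $\Delta_g$ of $\Phi$ satisfies (1.1). Its divisor is $N_g$.

Let $\gamma=\left(\begin{smallmatrix}*&*\\ C&D\end{smallmatrix}\right)\in Sp(2g,\Z)$. The map $z\mapsto{}^t(C\tau+D)^{-1}z$ is an isomorphism $A_\tau\to A_{\gamma\tau}$ of principally polarized Abelian varieties. It is therefore an isometry, and it carries $\Theta_\tau$ to a translate of $\Theta_{\gamma\tau}$. Thus $T(\Theta_{\gamma\tau})=T(\Theta_\tau)$. Since $\det\Img(\gamma\tau)=|\det(C\tau+D)|^{-2}\det Y$, formula (1.1) shows that
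\[
\chi(\gamma)=\frac{\Delta_g(\gamma\tau)}{\det(C\tau+D)^k\,\Delta_g(\tau)}
\]
is a holomorphic function of modulus one on $\Sg\setminus N_g$, hence a constant. As $k$ is an integer, $\chi$ is a character of $Sp(2g,\Z)$, and it is trivial for $g>2$. So $\Delta_g$ is a Siegel modular form of weight $k$, with a character when $g=2$.

Let $c_m$ be the first nonzero coefficient in the expansion (3.3) of $\Delta_g$. Choose $\tau'\notin N_{g-1}$ with $c_m(\cdot,\tau')\not\equiv0$. The transversality in Proposition 5.3 fails exactly when $b$ is a critical value of the difference map $\Theta_{\tau'}\times\Theta_{\tau'}\to A_{\tau'}$. By the theorems of Remmert and Sard, these values form a proper analytic subset. No proper analytic subset of $\C^{g-1}$ contains $\R^{g-1}$. Hence there is a real $b$ for which transversality holds and $c_m(b,\tau')\ne0$. For this choice,
\[
J(\tau(t))\equiv\log|\Delta_g(\tau(t))|^2=-4\pi mt+O(1),
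\]
and Proposition 5.3 gives $m=(g+1)!/12$. In particular, $\Delta_g$ is a cusp form. \qed

\medskip
\noindent\emph{Remark 5.1.}
The case $g=1$ provides a check on the signs. The proof of Proposition 5.1 then applies with $T(A_\tau)^{-1}$ in place of $T(\Theta_\tau)$. By Jacobi's product formula for $\theta$, the two terms of (1.2) are $\log|\Delta|^{1/12}$ and $\log|\Delta|^{1/4}$, up to constants. We obtain $\log T(A_\tau)\equiv-\frac16\log\|\Delta(\tau)\|$, which is Kronecker's limit formula up to its constant.

\end{document}
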